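\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The Hat Problem with Many Colours, and Tur\'an Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Ebert's hat problem with \(n\) players and \(q\) colours. For fixed \(q \geq 3\), the smallest possible probability of losing is at least \((q-1)/(n+q-1)\), and Alon \cite{alon} showed that it is \(O((\log n)/n)\). We close this gap: for all \(n\) and \(q\), the answer has order \(\min\{1,q/n\}\). We also show that for \(q \geq 3\) the classical bound is not asymptotically sharp, and we determine the leading constant to within a factor of less than \(2.7\). The main new ingredient is a construction of Tur\'an \((r+1,r)\)-systems from the circuits of a random set of vectors. It gives \(t(r+1,r) \leq 2.11/(r+1)\) for all large \(r\), whereas the known lower bound is about \(1/r\).
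\end{abstract}

\section{Introduction}
Each of \(n\) players is given a hat, the colours being chosen independently and uniformly from \(\mathbb{Z}_q\). Each player sees every hat except their own. Following a strategy agreed in advance, the players simultaneously either guess their own colour or pass. The team \emph{wins} if there is at least one guess and no guess is wrong. We write \(H(n,q)\) for the largest probability of winning. The game is due to Ebert \cite{ebert} for \(q=2\), and was studied for general \(q\) by Lenstra and Seroussi \cite{ls}. A randomized strategy is a mixture of deterministic ones, so we consider only the latter.

Here are two simple strategies.\\
\\
One fixed player always guesses, and the others pass. This wins with probability \(1/q\).\\
\\
A player guesses `0' if they see no hat of colour 0, and passes otherwise. This wins when exactly one hat has colour 0. For \(n=q\), this has probability greater than \(1/e\).\\

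A counting argument (see \cite{ls}) gives
\begin{equation}
\label{eq:classical}
1-H(n,q) \geq \frac{q-1}{n+q-1}.
\end{equation}
For \(q=2\), strategies correspond to covering codes of radius 1, and (\ref{eq:classical}) is asymptotically sharp by a theorem of Kabatyanskii and Panchenko \cite{kp}. For fixed \(q \geq 3\), Lenstra and Seroussi proved that \(H(n,q) \to 1\), and Alon \cite{alon} proved that
\[1-H(n,q) = O\left(\frac{q\log n}{n}\right).\]
This leaves a gap of order \(\log n\). We show that (\ref{eq:classical}) gives the true order of magnitude, uniformly in \(n\) and \(q\).

\begin{theorem}
\label{thm:order}
For all \(n \geq 1\) and \(q \geq 2\), we have \(1-H(n,q) \leq 6q/(n+1)\). Hence,
\[1-H(n,q) = \Theta(\min\{1,q/n\}).\]
\end{theorem}

For large \(n\), we improve the constants on both sides.

\begin{theorem}
\label{thm:constants}
If \(q \geq 2\) is fixed and \(n \to \infty\), then
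\[\left(\frac{q(q-1)^2}{(q-1)^2+1}-o(1)\right)\frac{1}{n} \;\leq\; 1-H(n,q) \;\leq\; \frac{2.11\,q}{n}.\]
\end{theorem}

The constant on the left exceeds \(q-1\) whenever \(q \geq 3\). So (\ref{eq:classical}) is asymptotically sharp only for two colours.

Our strategies are built from Tur\'an systems. Write \([n]=\{1,\ldots,n\}\), and \([n]^{(r)}\) for the set of its \(r\)-element subsets. A \emph{Tur\'an \((r+1,r)\)-system} on \([n]\) is a family \(\mathcal{H} \subset [n]^{(r)}\) such that every \((r+1)\)-subset of \([n]\) contains a member of \(\mathcal{H}\). By averaging, the smallest density \(|\mathcal{H}|/{n \choose r}\) of such a family is non-decreasing in \(n\). Its limit is denoted by \(t(r+1,r)\), and \(1-t(r+1,r)\) is the Tur\'an density of the complete \(r\)-graph on \(r+1\) vertices.

De Caen \cite{decaen} proved that \(t(r+1,r) \geq 1/r\), and later conjectured that \(r\,t(r+1,r) \to \infty\). Frankl and R\"odl \cite{fr} gave the upper bound \((\ln r+O(1))/r\). Pikhurko \cite{pikhurko} disproved the conjecture, showing that
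\[t(r+1,r) \leq \frac{4.911}{r+1}\]
for all large \(r\). This bound has recently been improved by Gao, Kuang, Pikhurko and Wang \cite{gkpw}. (We have seen only part of \cite{gkpw}, and make no numerical comparison with it.) We prove the following.

\begin{theorem}
\label{thm:turan}
For all sufficiently large \(r\),
\[t(r+1,r) \leq \frac{2.11}{r+1}.\]
\end{theorem}

The hat problem is related to the work of Ellis \cite{ellis} on irredundant families of subcubes. A \emph{line} of \(\mathbb{Z}_q^n\) is a set of \(q\) points which agree in all coordinates but one, called its \emph{direction}. A family of lines is \emph{irredundant} if each line has a `private' point, lying on none of the others. As we will see, the winning positions of a strategy are private points of such a family. Indeed, (\ref{eq:classical}) is the case of lines in Meshulam's bound for irredundant families of subgrids \cite{meshulam}.

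Ellis constructs large irredundant families in \(\{0,1\}^n\) by choosing a random set of \emph{centres}, and joining each point at a prescribed distance from this set to a nearest centre. Independent centres are wasteful, since some points receive several and others receive none. This waste accounts for the factor of \(e\) in his theorem, and for the logarithm in Alon's. Our constructions can also be described in terms of centres, and they reduce such waste in two ways.

First, we hand the points with no centre to a reserved block of coordinates, and repeat the construction there. This device is not ours. In the form we use, it is due to Pikhurko \cite{pikhurko}, and similar recursions for covering codes appear in \cite{cek,ksv}. Given the simple reduction in Lemma \ref{lem:reduction}, the order of magnitude in Theorem \ref{thm:order} follows from Pikhurko's theorem. We have not seen this connection made before.

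Second, we choose the centres dependently, and at all distances at once. We attach a random vector over a finite field to each element, and take the centres to be the minimal linearly dependent sets. In the appropriate dimension, every set of the given size contains a centre, while the expected number of centres it contains is only \(1+o(1)\). This is the new idea behind Theorem \ref{thm:turan}. Vectors over finite fields were used for a different Tur\'an problem by Ellis, Ivan and Leader \cite{eil}.

\section{Upper bounds}

Fix a strategy, and let \(W\) and \(L\) be the sets of winning and losing points of \(\mathbb{Z}_q^n\). For each \(x \in W\), choose a player \(i(x)\) who guesses correctly at \(x\). Let \(\ell(x)\) be the line through \(x\) in direction \(i(x)\); we call these the \emph{chosen} lines.

Player \(i(x)\) makes the same guess at every point of \(\ell(x)\), so the other \(q-1\) points of \(\ell(x)\) are all losing. In particular, the chosen lines are distinct, and \(x\) is a private point of \(\ell(x)\). For \(w \in L\), let \(d(w)\) be the number of chosen lines through \(w\). Then
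\begin{equation}
\label{eq:firstmoment}
\sum_{w \in L} d(w) = (q-1)|W|.
\end{equation}
Since \(d(w) \leq n\), this gives (\ref{eq:classical}).

For (\ref{eq:classical}) to be nearly sharp, chosen lines would have to cross very often. We now show that there is not enough room for this.

\begin{proposition}
\label{prop:secondmoment}
Let \(K = (q-1)^2+1\). If a strategy loses with probability \(\eta\), then
\[(q-1)^2(1-\eta)^2 \leq \eta\left(\frac{Kn}{q}+(q-1)^2 n\eta+q-1\right).\]
\end{proposition}
\begin{proof}
The sum \(\sum_{w \in L} d(w)(d(w)-1)\) counts the ordered pairs of distinct chosen lines which meet. Any such pair spans a \emph{plane}, meaning a set of \(q^2\) points which agree outside two coordinates.

For a plane \(\Pi\) with directions \(i\) and \(j\), let \(a_i(\Pi)\) and \(a_j(\Pi)\) be the numbers of chosen lines in \(\Pi\) in these two directions. Call \(\Pi\) \emph{crossed} if both numbers are positive. In that case both are at most \(q-1\). Indeed, \(q\) parallel lines would cover \(\Pi\), including the private point of a chosen line in the other direction.

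For \(x \in W\) and \(j \neq i(x)\), let \(\Pi\) be the plane through \(x\) with directions \(i(x)\) and \(j\). Put \(a(x,j) = a_{i(x)}(\Pi)\) if \(\Pi\) is crossed, and \(a(x,j)=0\) otherwise. A crossed plane contains \(2a_ia_j \leq a_i^2+a_j^2\) ordered pairs of chosen lines which meet, so
\begin{equation}
\label{eq:planes}
\sum_{w \in L} d(w)(d(w)-1) \leq \sum_{x \in W}\ \sum_{j \neq i(x)} a(x,j).
\end{equation}
\textit{Claim:} If \(m\) is a line in direction \(j\) with no losing point, then
\[\sum_{x \in m} a(x,j) \leq K.\]
\textit{Proof of Claim:}\\
No \(x \in m\) has \(i(x)=j\), since \(m\) has no losing point. Partition \(m\) into classes according to the value of \(i(x)\).

Fix \(i \neq j\), and let \(\Pi\) be the plane containing \(m\) with directions \(i\) and \(j\). Each chosen line of \(\Pi\) in direction \(i\) meets \(m\) in a winning point, which must be its private point. Hence \(a_i(\Pi)\) is the size of the class with \(i(x)=i\).

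It follows that a class of size \(c\) contributes either \(0\) or \(c^2\) to the sum, and it contributes \(0\) if \(c=q\). The class sizes add up to \(q\), so the total is at most \((q-1)^2+1\). This proves the claim.\\

There are \(nq^{n-1}\) lines in all, so the lines with no losing point contribute at most \(Knq^{n-1}\) to the right-hand side of (\ref{eq:planes}). In each remaining pair \((x,j)\), the line through \(x\) in direction \(j\) contains a losing point. There are at most \((q-1)n|L|\) such pairs, and each contributes at most \(q-1\). By (\ref{eq:firstmoment}) and the Cauchy--Schwarz inequality,
\[\frac{(q-1)^2|W|^2}{|L|} \leq \sum_{w \in L} d(w)^2 \leq Knq^{n-1}+(q-1)^2n|L|+(q-1)|W|.\]
Substituting \(|L| = \eta q^n\) and \(|W| = (1-\eta)q^n\) gives the proposition.
\end{proof}

Now fix \(q\), and let \(\eta = 1-H(n,q)\). Along any sequence of values of \(n\) for which \(n\eta\) is bounded, we have \(\eta \to 0\) and \(n\eta^2 \to 0\). Proposition \ref{prop:secondmoment} then gives
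\[(q-1)^2 \leq \frac{Kn\eta}{q}+o(1).\]
This proves the first inequality of Theorem \ref{thm:constants}.

\section{Lower bounds}

From now on, we write \(\tau_s = t(s,s-1)\), and we call a Tur\'an \((s,s-1)\)-system an \emph{\(s\)-system}. The family \(\{\emptyset\}\) is a 1-system, and \(\tau_1=\tau_2=1\).

For any \(n\) and \(s\), a uniformly random permutation of a smallest \(s\)-system on \([n]\) contains each given \((s-1)\)-set with probability at most \(\tau_s\). We call a random \(s\)-system with this property \emph{fair}. Conversely, suppose that for every \(n\) there is a random \(s\)-system on \([n]\) containing each \((s-1)\)-set with probability at most \(\rho\). Then \(\tau_s \leq \rho\), by taking expectations.

\begin{lemma}
\label{lem:reduction}
If \(Y\) has the binomial distribution \(\mathrm{Bin}(n,1/q)\), then
\[1-H(n,q) \leq \mathbb{E}\,\tau_{Y+1}.\]
\end{lemma}
\begin{proof}
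For each \(s \in [n]\), choose an \(s\)-system on \([n]\) of density at most \(\tau_s\). Let \(\mathcal{H}\) be the union of these systems; note that \(\emptyset \in \mathcal{H}\). Let \(Z\) be the set of players whose hats have colour 0. Player \(i\) can see \(Z \setminus \{i\}\), and guesses `0' if this set is in \(\mathcal{H}\), passing otherwise.

Suppose that \(Z \notin \mathcal{H}\). Then every player outside \(Z\) passes, and any player in \(Z\) who guesses is right. Moreover, \(Z\) is non-empty, so \(Z \setminus \{i\} \in \mathcal{H}\) for some \(i \in Z\). Hence the team wins.

Given its size, \(Z\) is uniformly distributed. Therefore \(\mathbb{P}(Z \in \mathcal{H}) \leq \mathbb{E}\,\tau_{|Z|+1}\), as required.
\end{proof}

The next lemma turns a family covering most sets into one covering all of them. It is the recursive step of \cite{pikhurko}, stated for an arbitrary random family.

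\begin{lemma}
\label{lem:recursion}
Let \(a,b \geq 1\). Suppose that for every \(n\) there is a random family \(\mathcal{A} \subset [n]^{(a-1)}\) such that
\begin{itemize}
\item each \((a-1)\)-set belongs to \(\mathcal{A}\) with probability at most \(\rho\);
\item each \(a\)-set contains no member of \(\mathcal{A}\) with probability at most \(\varepsilon\).
\end{itemize}
Then \(\tau_{a+b} \leq \rho+\varepsilon\tau_b\).
\end{lemma}
\begin{proof}
Let \(\mathcal{B}\) be a fair \(b\)-system on \([n]\), independent of \(\mathcal{A}\). List the elements of each set in increasing order. Put an \((a+b-1)\)-set into \(\mathcal{H}\) if either
\begin{itemize}
\item its first \(a-1\) elements form a member of \(\mathcal{A}\), or
\item its first \(a\) elements contain no member of \(\mathcal{A}\), and its last \(b-1\) elements form a member of \(\mathcal{B}\).
\end{itemize}
Each set is put into \(\mathcal{H}\) with probability at most \(\rho+\varepsilon\tau_b\).

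Now let \(X\) be an \((a+b)\)-set. Write \(X_1\) for its first \(a\) elements and \(X_2\) for its last \(b\). If \(X_1\) contains some \(A \in \mathcal{A}\), then \(A \cup X_2 \in \mathcal{H}\). Otherwise, choose \(B \in \mathcal{B}\) with \(B \subset X_2\); then \(X_1 \cup B \in \mathcal{H}\). So \(\mathcal{H}\) is an \((a+b)\)-system.
\end{proof}

Taking \(\mathcal{A}\) to be a fair \(a\)-system, \(\varepsilon=0\) and \(b=1\), we see that
\begin{equation}
\label{eq:monotone}
\tau_{a+1} \leq \tau_a \quad \forall a \geq 1.
\end{equation}

\subsubsection*{Independent centres}
Independent centres already give the correct order of magnitude. The following is Pikhurko's argument \cite{pikhurko}, with convenient constants.

\begin{proposition}
\label{prop:six}
For every \(s \geq 1\), we have \(\tau_s \leq 6/s\).
\end{proposition}
\begin{proof}
We use induction on \(s\), the case \(s \leq 6\) being trivial. Let \(s \geq 7\), and put \(b=\lceil s/3 \rceil\) and \(a=s-b\). Then \(a \geq (2s-2)/3 \geq 4s/7\).

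Put each \((a-1)\)-set into \(\mathcal{A}\) independently with probability \(\rho = (\ln 10)/a\), which is less than 1. A given \(a\)-set contains no member of \(\mathcal{A}\) with probability \((1-\rho)^a \leq 1/10\). By Lemma \ref{lem:recursion},
\[\tau_s \leq \frac{7\ln 10}{4s}+\frac{1}{10}\cdot\frac{18}{s} < \frac{6}{s}. \qedhere\]
\end{proof}

If \(Y\) has distribution \(\mathrm{Bin}(n,1/q)\), then
\begin{equation}
\label{eq:reciprocal}
\mathbb{E}\,\frac{1}{Y+1} = \frac{q}{n+1}\left(1-\left(1-\frac{1}{q}\right)^{n+1}\right) \leq \frac{q}{n+1}.
\end{equation}
So Lemma \ref{lem:reduction} and Proposition \ref{prop:six} give \(1-H(n,q) \leq 6q/(n+1)\). The right-hand side of (\ref{eq:classical}) is at least \(\tfrac14\min\{1,q/n\}\), and Theorem \ref{thm:order} follows.

\subsubsection*{Circuits as centres}
We now choose the centres dependently. An \(a\)-set will typically contain exactly one centre, and only a few of its elements will lie outside that centre. We use a small Tur\'an system to decide which of these few elements to delete.

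\begin{lemma}
\label{lem:circuits}
Let \(a \geq 2\), let \(p\) be a prime, and let \(Y\) have distribution \(\mathrm{Bin}(a-1,1/p)\). Then the hypothesis of Lemma \ref{lem:recursion} holds with
\[\rho = \frac{\mathbb{E}\,\tau_{Y+1}}{p-1}, \qquad \varepsilon = \left(1-\frac{1}{p}\right)^{a-1}.\]
\end{lemma}
\begin{proof}
Choose \(v_1,\ldots,v_n \in \mathbb{F}_p^{a-1}\) independently and uniformly at random. Call \(C \subset [n]\) a \emph{circuit} if \((v_i)_{i \in C}\) is linearly dependent, but no proper subfamily is.

If \(C\) is a circuit, then \(\sum_{i \in C} c_iv_i=0\) for some coefficients \(c_i\), all of which are non-zero. Up to scaling, there are \((p-1)^{|C|-1}\) such vectors of coefficients. Each gives sum zero with probability \(p^{-(a-1)}\). Hence, for every non-empty \(C\),
\begin{equation}
\label{eq:circuit}
\mathbb{P}(C \textrm{ is a circuit}) \leq \frac{(p-1)^{|C|-1}}{p^{a-1}}.
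\end{equation}

For each \(j \in [a]\), let \(\mathcal{B}_j\) be a fair \(j\)-system on \([n]\), independent of the vectors. Let \(\mathcal{A}\) consist of all \((a-1)\)-sets which can be written as a disjoint union \(C \cup B\), where \(C\) is a circuit and \(B \in \mathcal{B}_{|B|+1}\).

Fix an \((a-1)\)-set \(A\). Summing over the possible sets \(B \subsetneq A\), and using (\ref{eq:circuit}) and independence, we obtain
\begin{eqnarray*}
\mathbb{P}(A \in \mathcal{A}) & \leq & \sum_{i=0}^{a-2}{a-1 \choose i}\frac{(p-1)^{a-2-i}}{p^{a-1}}\,\tau_{i+1}\\
& \leq & \frac{1}{p-1}\sum_{i=0}^{a-1}{a-1 \choose i}\left(\frac{1}{p}\right)^i\left(1-\frac{1}{p}\right)^{a-1-i}\tau_{i+1}\\
& = & \rho.
\end{eqnarray*}

Now fix an \(a\)-set \(X\). Any \(a\) vectors in \(\mathbb{F}_p^{a-1}\) are dependent, so \(X\) contains a circuit \(C\). Suppose that \(C \neq X\), and let \(j = |X \setminus C| \geq 1\). Then \(X \setminus C\) contains some \(B \in \mathcal{B}_j\), and \(C \cup B\) is a member of \(\mathcal{A}\) contained in \(X\).

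So if \(X\) contains no member of \(\mathcal{A}\), then \(X\) is itself a circuit. By (\ref{eq:circuit}), this has probability at most \(\varepsilon\).
\end{proof}

Taking \(p\) proportional to \(a\), we can bound the behaviour of \(\tau_s\) for large \(s\) in terms of its values for small \(s\).

\begin{theorem}
\label{thm:poisson}
Let \(\lambda>0\), and let \(Y\) have the Poisson distribution with mean \(\lambda\). Then
\[\limsup_{s \to \infty}\, s\tau_s \leq \frac{\lambda\,\mathbb{E}\,\tau_{Y+1}}{(1-e^{-\lambda/2})^2}.\]
\end{theorem}
\begin{proof}
Let \(\mu = \limsup s\tau_s\), which is finite by Proposition \ref{prop:six}. Put \(\alpha = \lambda\,\mathbb{E}\,\tau_{Y+1}\) and \(\delta = e^{-\lambda/2}\).

By the prime number theorem, we may choose primes \(p=p(a)\) such that \(a/p \to \lambda\) as \(a \to \infty\). Let \(\rho_a\) and \(\varepsilon_a\) be the quantities given by Lemma \ref{lem:circuits}. The distribution \(\mathrm{Bin}(a-1,1/p)\) converges to that of \(Y\), and \(0 \leq \tau_j \leq 1\) for all \(j\). Hence
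\[a\rho_a \to \alpha, \qquad \varepsilon_a \to e^{-\lambda} = \delta^2.\]

For large \(s\), put \(b = \lceil \delta s \rceil\) and \(a=s-b\). Lemma \ref{lem:recursion} gives
\[s\tau_s \leq \frac{s}{a}\,(a\rho_a)+\varepsilon_a\,\frac{s}{b}\,(b\tau_b).\]
Letting \(s \to \infty\), we obtain
\[\mu \leq \frac{\alpha}{1-\delta}+\delta\mu.\]
Therefore \(\mu \leq \alpha/(1-\delta)^2\), as required.
\end{proof}

\subsubsection*{Small systems}
It remains to bound \(\tau_s\) for small \(s\). We use two known constructions, whose proofs we recall. The first is Tur\'an's. The second is due to Giraud for \(r=4\), and to de Caen, Kreher and Wiseman \cite{ckw} in general.

\begin{lemma}
\label{lem:small}
We have \(\tau_4 \leq 4/9\). For every even \(r \geq 2\), we have \(\tau_{r+1} \leq \tfrac14+2^{-r}\).
\end{lemma}
\begin{proof}
Label the elements independently and uniformly by \(\mathbb{Z}_3\). Take all triples whose labels are \(c,c,c\) or \(c,c,c+1\) for some \(c\). A given triple is taken with probability \(12/27=4/9\). In a 4-set, either some label occurs at least three times, or the multiplicities are \((2,2)\) or \((2,1,1)\). In each case the 4-set contains a triple we have taken.

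For the second bound, colour each element red or blue, and attach a bit to each red--blue pair, all uniformly and independently. Take an \(r\)-set if either
\begin{itemize}
\item it is monochromatic, or
\item it has a positive even number of elements of each colour, and the bits on its red--blue pairs have even sum.
\end{itemize}
A given \(r\)-set is taken with probability
\[2^{1-r}+\tfrac12\left(\tfrac12-2^{1-r}\right) = \tfrac14+2^{-r}.\]

Let \(X\) be an \((r+1)\)-set. By symmetry, we may assume that it has an odd number \(b\) of blue elements and an even number of red ones. If it has no red elements, or if \(b=1\), then it contains a monochromatic \(r\)-set.

Otherwise, let \(T\) be the sum of the bits in \(X\). For each blue \(u \in X\), let \(c_u\) be the sum of those bits on pairs containing \(u\). Then \(\sum_u (T-c_u) = (b-1)T\) is even. This sum has an odd number of terms, so \(T-c_u\) is even for some \(u\). The set \(X \setminus \{u\}\) has then been taken.
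\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
We apply Theorem \ref{thm:poisson} with \(\lambda = 11/2\). The following table gives upper bounds for \(\tau_{Y+1}\), obtained from Lemma \ref{lem:small} and (\ref{eq:monotone}), together with the corresponding probabilities, rounded up.
\[
\begin{array}{c|ccccc}
Y & 0 \textrm{ or } 1 & 2 & 3 & 4 \textrm{ or } 5 & \geq 6\\ \hline
\tau_{Y+1} & 1 & 1/2 & 4/9 & 5/16 & 17/64\\
\textrm{probability} & 0.0266 & 0.0619 & 0.1134 & 0.3273 & 0.4711
\end{array}
\]
It follows that \(\mathbb{E}\,\tau_{Y+1} < 0.3354\), and so \(\lambda\,\mathbb{E}\,\tau_{Y+1} < 1.845\). Also, \(e^{-11/4}<0.064\), so \((1-e^{-\lambda/2})^2 > 0.876\). Hence
\begin{equation}
\label{eq:final}
\limsup_{s \to \infty}\, s\tau_s \leq \frac{1.845}{0.876} < 2.107,
\end{equation}
which proves the theorem.
\end{proof}

Finally, we return to the hats. By (\ref{eq:final}), there exists \(s_0\) such that \(\tau_s \leq 2.107/s\) for all \(s > s_0\). If \(Y\) has distribution \(\mathrm{Bin}(n,1/q)\), then Lemma \ref{lem:reduction} and (\ref{eq:reciprocal}) give
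\[1-H(n,q) \leq \frac{2.107\,q}{n+1}+\mathbb{P}(Y < s_0).\]
For fixed \(q\), the last term is exponentially small in \(n\). So \(1-H(n,q) \leq 2.11\,q/n\) for all large \(n\), completing the proof of Theorem \ref{thm:constants}.

\section{Conclusion}
Theorem \ref{thm:order} settles the order of magnitude in the hat problem for every \(n\) and \(q\). We have not determined the leading constant for any \(q \geq 3\). The ratio between the two bounds in Theorem \ref{thm:constants} is less than \(2.64\) for \(q=3\), and decreases to \(2.11\) as \(q\) grows.

Nor have we determined whether \(r\,t(r+1,r)\) tends to a limit. By de Caen's bound and Theorem \ref{thm:turan}, its limit points lie between \(1\) and \(2.11\). Better constructions for small \(r\) would feed directly into Theorem \ref{thm:poisson}, though this alone cannot bring the constant down to 1. If the limit were 1, then Lemma \ref{lem:reduction} would give \(1-H(n,q) \leq (q+o(1))/n\). This is within a factor of \(1+(q-1)^{-2}\) of the bound from Section 2, so it would be interesting to know whether that bound can be raised to \((q-o(1))/n\) for all \(q \geq 3\).

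\end{document}
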